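\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}

\title{The Optimal Constant in the Ramsey Theorem\\ for Ordered Hypergraph Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
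\maketitle

\begin{abstract}
Let $f_r(m)$ be the largest number of pairwise disjoint $r$-element subsets of a linearly ordered set among which no $m+1$ are pairwise in the same relative position. Work of Anastos--Jin--Kwan--Sudakov and of Sauermann--Zakharov places $f_r(m)$ between $m^{2^r-1}$ and $2^{r-1}(r-1)!\,m^{2^r-1}$. We prove that for all $r$ and $m$,
\[(1-m^{-2})\,(r-1)!\,m^{2^r-1}\le f_r(m)\le (r-1)!\,m^{2^r-1}.\]
This determines the size of the largest clique guaranteed in an ordered $r$-uniform matching with $n$ edges up to an additive error of $1$ for every $n$, and exactly for almost every $n$.

We also show that $f_3(m)=2m^7$ and $f_4(m)=6m^{15}-m^{13}$ for $m\ge 2$, find the second-order term of $f_r(m)$ for every $r$, and give an asymptotically exact answer to the multiparameter problem.
\end{abstract}

\section{Introduction}

Few thresholds in Ramsey theory are known precisely. One exception is the Erd\H{o}s--Szekeres theorem~\cite{ES}: the longest sequence of distinct numbers without a monotone subsequence of length $m+1$ has exactly $m^2$ terms. This paper concerns the corresponding threshold for ordered hypergraph matchings.

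An \emph{ordered $r$-uniform matching} is a finite collection of pairwise disjoint $r$-element subsets of a linearly ordered set. These subsets are its \emph{edges}, and their elements are its \emph{vertices}. Given two edges, read their vertices from left to right, writing $\rA$ for the vertices of the edge that starts first and $\rB$ for the others. The resulting word is the \emph{$r$-pattern} formed by the two edges. A \emph{$P$-clique} is a set of edges any two of which form the pattern $P$. Let $f_r(m)$ be the maximum number of edges in an ordered $r$-uniform matching in which every clique, of any pattern, has size at most $m$.

For graphs, $f_2(m)=m^3$; see Huynh, Joos and Wollan~\cite{HJW} and Dudek, Grytczuk and Ruci\'nski~\cite{DGR22}. The latter authors~\cite{DGR} began the study of general $r$ and proved $f_r(m)=O_r(m^{3^{r-1}})$. Anastos, Jin, Kwan and Sudakov~\cite{AJKS} improved this, and gave a construction with $m^{2^r-1}$ edges. Sauermann and Zakharov~\cite{SZ} then showed that this exponent is correct. The resulting bounds,
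\[m^{2^r-1}\le f_r(m)\le 2^{r-1}(r-1)!\cdot m^{2^r-1},\]
are to our knowledge the best previously known for general $r$. The exact value, or at least an asymptotic formula, was asked for in~\cite[Section 1.6]{AJKS}, already for $r\le 4$. We show that for $r\ge 3$ neither of the two constants above is the right one.

\begin{theorem}\label{thm-main}
For all positive integers $r$ and $m$,
\[\Big(1-\frac1{m^2}\Big)(r-1)!\cdot m^{2^r-1}\le f_r(m)\le (r-1)!\cdot m^{2^r-1}.\]
\end{theorem}

Thus the factor $2^{r-1}$ can be deleted from the main theorem of~\cite{SZ}, and the remaining constant $(r-1)!$ is best possible for every $r$.

The problem is often phrased in terms of $L_r(n)$, the largest number such that every ordered $r$-uniform matching with $n$ edges contains a clique of that size. In~\cite{SZ}, this function was determined up to a factor of $2$.

\begin{corollary}\label{cor-L}
Let $r\ge 2$ and $n\ge 1$, and put $\ell=\big\lceil (n/(r-1)!)^{1/(2^r-1)}\big\rceil$. Then $L_r(n)\in\{\ell,\ell+1\}$. For fixed $r$, we have $L_r(n)=\ell$ for all $n$ outside a set of density zero.
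\end{corollary}

Indeed, $L_r(n)=\min\{m: f_r(m)\ge n\}$. The upper bound in Theorem~\ref{thm-main} gives $L_r(n)\ge \ell$. The lower bound gives $f_r(\ell+1)\ge (r-1)!\,\ell^{2^r-1}\ge n$. It also shows that, for each $\ell$, at most $(r-1)!\,\ell^{2^r-3}$ of the $\Theta_r(\ell^{2^r-2})$ corresponding values of $n$ have $f_r(\ell)<n$.

For $r\le 4$ we obtain the exact answer. For larger $r$ we find the next term, which shows that the error in Theorem~\ref{thm-main} has the correct order.

\begin{theorem}\label{thm-exact}
For every $m\ge 2$, we have $f_3(m)=2m^7$ and $f_4(m)=6m^{15}-m^{13}$. For every fixed $r\ge 4$,
\[f_r(m)=\Big(1-\frac{1}{6m^2}+O_r\Big(\frac1{m^3}\Big)\Big)(r-1)!\cdot m^{2^r-1}.\]
\end{theorem}

As in~\cite{SZ}, we work with a separate bound for each pattern. A pattern is \emph{collectable} if it is a concatenation of \emph{blocks} of the form $\rA^i\rB^i$ or $\rB^i\rA^i$. Every clique of a non-collectable pattern has size at most $2$ \cite[Proposition 2.1]{DGR}. A set $S\su[r-1]=\{1,\dots,r-1\}$ divides $[r]$ into $|S|+1$ intervals, by cutting between $j$ and $j+1$ for each $j\in S$. We call these intervals the \emph{parts} of $S$. Let $\PP(S)$ be the set of collectable $r$-patterns whose successive blocks are twice as long as the successive parts of $S$. The sets $\PP(S)$ partition the collectable patterns, and $|\PP(S)|=2^{|S|}$.

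Given a positive integer $m_P$ for each collectable $r$-pattern $P$, call a matching \emph{admissible} if, for each such $P$, its $P$-cliques have size at most $m_P$. Put
\[M=\sum_{\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_{r-1}=[r-1]}\ \ \prod_{P\in\PP(S_0)\cup\dots\cup\PP(S_{r-1})}m_P.\]
Sauermann and Zakharov proved that an admissible matching has at most $2^{r-1}M$ edges, and they constructed one whose size is the largest summand of $M$. It turns out that the whole sum is essentially the answer.

\begin{theorem}\label{thm-upper}
Suppose that $m_P\ge 2$ for every collectable $r$-pattern $P$, or that $r\le 5$. Then every admissible ordered $r$-uniform matching has at most $M$ edges.
\end{theorem}

\begin{theorem}\label{thm-lower}
Let $\mu=\min_P m_P$. There is an admissible ordered $r$-uniform matching with at least $(1-\mu^{-2})M$ edges. If $r\le 3$, there is one with $M$ edges.
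\end{theorem}

The sum $M$ has $(r-1)!$ terms, each with $2^r-1$ factors. Non-collectable patterns impose no restriction when $m\ge 2$, and $f_r(1)=1$. So these two theorems imply Theorem~\ref{thm-main} and the formula for $f_3(m)$. We do not determine $f_r(m)$ exactly for $r\ge5$, and we do not know whether Theorem~\ref{thm-upper} needs the hypothesis $m_P\ge2$ when $r\ge 6$.

Our upper bound keeps the induction of~\cite{SZ}, which refines the partition of $[r]$ one cut at a time. It replaces the step that loses a factor of $2$ by a piercing theorem for multiple intervals together with a stability argument. The construction builds on the blow-ups of~\cite{DGR22,AJKS}, and uses non-collectable patterns and nesting to fit all $(r-1)!$ summands of $M$ into one matching.

Section~\ref{sect-prelim} collects notation and tools. Theorems~\ref{thm-upper} and~\ref{thm-lower} are proved in Sections~\ref{sect-upper} and~\ref{sect-lower}, and Theorem~\ref{thm-exact} in Section~\ref{sect-exact}.

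\section{Preliminaries}\label{sect-prelim}

All matchings are ordered and $r$-uniform, with real numbers as vertices. We write $S+j$ for $S\cup\{j\}$. For sets of reals, $I<I'$ means that $I$ lies entirely to the left of $I'$.

The \emph{$j$-th gap} of an edge $e=\{e_1<\dots<e_r\}$ is the open interval $I_j(e)=(e_j,e_{j+1})$. For a part $X$ of $S$, the \emph{span} of $e$ in $X$ is the closed interval $X(e)=[e_{\min X},e_{\max X}]$. We put $\Gamma(X)=X\sm\{\max X\}$, so the sets $\Gamma(X)$ partition $[r-1]\sm S$. A part is \emph{long} if it has at least two elements, and $d(S)$ is the number of long parts. Two indices $j,k\in[r-1]\sm S$ are \emph{separated} if they lie in different parts of $S$. For $j\in\Gamma(X)$, we write $X_j^-$ and $X_j^+$ for the left and right parts into which $S+j$ divides $X$.

A matching is \emph{$S$-partite} if, for each $j\in S$, the $j$-th gaps of its edges have a common point. (This is the $\lambda$-partiteness of~\cite{SZ}.) Two edges of an $S$-partite matching form a pattern in $\PP(S)$ if and only if their spans are disjoint in every part of $S$. We call an $S$-partite matching \emph{$S$-reduced} if no two of its edges form a pattern in $\PP(S)$. Equivalently, any two edges have intersecting spans in some long part. Note also that if two edges form a pattern in $\PP(T)$, then their $j$-th gaps meet exactly when $j\in T$.

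Define $w(S)=\prod_{P\in\PP(S)}m_P$, and define $\Phi$ and $\Psi$ recursively by
\[\Phi(S)=w(S)\Psi(S),\qquad \Psi([r-1])=1,\qquad \Psi(S)=\sum_{j\notin S}\Phi(S+j)\quad\text{for }S\ne[r-1].\]
Then $\Phi(\emptyset)=M$. Here and below, indices outside $S$ range over $[r-1]\sm S$.

Let $j\in\Gamma(X)$ for a part $X$ of $S$. A pattern in $\PP(S+j)$ is \emph{nested at $j$} if its blocks corresponding to $X_j^-$ and $X_j^+$ start with different letters. Exactly half of the patterns in $\PP(S+j)$ are nested at $j$. Let $c_j(S)$ be the product of $m_P$ over the other $2^{|S|}$ patterns in $\PP(S+j)$.

An edge $e$ of an $S$-partite matching $\UU$ is \emph{$j$-inner} if every $f\in\UU$ with $X(f)\su I_j(e)$ satisfies $Y(f)\cap Y(e)\neq\emptyset$ for some part $Y\ne X$. Part (a) of the next lemma is the usual labelling proof of the multi-dimensional Erd\H{o}s--Szekeres theorem; compare~\cite{AJKS,SZ}.

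\begin{lemma}\label{lem-classes}
Let $\UU$ be admissible and $S$-partite.
\begin{itemize}
\item[(a)] $\UU$ can be partitioned into $w(S)$ classes, possibly empty, each of which is $S$-reduced.
\item[(b)] Let $j\notin S$, and let $\cA\su\UU$ be $(S+j)$-partite. Then $\cA$ can be partitioned into $w(S+j)$ classes, possibly empty, each of which is $(S+j)$-reduced, so that $c_j(S)$ of the classes contain only edges that are $j$-inner in $\UU$.
\end{itemize}
\end{lemma}

\begin{proof}
For $P\in\PP(S)$, write $e<_Pf$ if $X(e)<X(f)$ for each part $X$ whose block starts with $\rA$, and $X(f)<X(e)$ for each other part. This is a partial order whose chains are the $P$-cliques. Let $h_P(e)\in[m_P]$ be the size of the longest chain with last element $e$. Edges that form $P$ have different values of $h_P$, so the vectors $(h_P(e))_{P\in\PP(S)}$ give the partition in (a).

For (b), let $j\in\Gamma(X)$ and label $\cA$ in the same way, using $S+j$. For each $P$ nested at $j$, first reverse $<_P$ if necessary, so that $e<_Pf$ implies $X(f)\su I_j(e)$. There are $c_j(S)$ classes in which $h_P=m_P$ for all these $P$. Suppose that an edge $e$ in such a class is not $j$-inner, as witnessed by $f\in\UU$. Then $e$ and $f$ form a pattern $P\in\PP(S+j)$ nested at $j$, and $e<_Pf$. Appending $f$ to a chain of size $m_P$ ending at $e$ gives a $P$-clique of size $m_P+1$, a contradiction.
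\end{proof}

We need two facts about piercing intervals. The first is a robust form of Helly's theorem on the line.

\begin{lemma}\label{lem-helly}
Consider finitely many bounded intervals whose endpoints are all distinct, and an integer $N\ge0$. Then either some point has more than $N$ of the intervals entirely on its left and more than $N$ entirely on its right, or some point lies in all but at most $2N$ of the intervals. The point can be chosen outside any given finite set.
\end{lemma}

\begin{proof}
We may assume that there are more than $N$ intervals. Let $z$ be the $(N+1)$-th smallest right endpoint. If more than $N$ intervals start after $z$, take a point slightly to the right of $z$. Otherwise take a point slightly to the left of $z$.
\end{proof}

The second is a special case of the theorem of Tardos~\cite{Tardos} and Kaiser~\cite{Kaiser} on $d$-intervals; the case $d=2$ is due to Gy\'arf\'as and Lehel~\cite{GL}. Since we need a bound for each coordinate separately, we recall the known proof (see~\cite{BMZ}).

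\begin{lemma}\label{lem-kaiser}
Let $d\ge2$, and consider finitely many boxes $F=F_1\times\dots\times F_d$, where the $F_i$ are compact intervals. Suppose that any two boxes $F,F'$ satisfy $F_i\cap F_i'\ne\emptyset$ for some $i$. Then there are sets $Z_1,\dots,Z_d\su\mathbb R$, each of size at most $d-1$, such that every box $F$ satisfies $F_i\cap Z_i\ne\emptyset$ for some $i$.
\end{lemma}

\begin{proof}
Assume that all boxes lie in $(0,1)^d$, and let $\Delta$ be the simplex of probability vectors of length $d$. A point of $\Delta$ cuts $(0,1)$, by $d-1$ points, into $d$ possibly empty open intervals with the given lengths. So $z\in\Delta^d$ cuts $(0,1)^d$ into open cells $C_v(z)$, indexed by $v\in[d]^d$. Let $g_v(z)$ be the largest distance from one of the boxes to the complement of $C_v(z)$. This is continuous in $z$, and is positive exactly when $C_v(z)$ contains a box.

If the conclusion fails, then $\sum_v g_v(z)>0$ for all $z$, and normalising gives a probability distribution $\pi_z$ on $[d]^d$. Its $d$ marginals define a continuous map $\Delta^d\to\Delta^d$. This map sends every face into itself, since empty intervals receive no mass. On the boundary it is therefore homotopic to the identity, so the map is surjective. Hence some $\pi_z$ has uniform marginals.

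Fix $v$ with $\pi_z(v)>0$. A random $v'$ drawn from $\pi_z$ agrees with $v$ in $d\cdot\frac1d=1$ coordinate on average. But by assumption it always agrees with $v$ in at least one coordinate, and with positive probability it agrees in all $d$. This is a contradiction.
\end{proof}

\section{Proof of the upper bound}\label{sect-upper}

We aim to show that an admissible $S$-reduced matching $\UU$ has at most $\Psi(S)=\sum_{j\notin S}\Phi(S+j)$ edges. If one point in each long part sufficed to pierce every edge, then $\UU$ would split into $(S+j)$-partite submatchings $\cA_j$, and we could use induction. Such points exist when $d(S)\le 2$. With three or more long parts they need not exist, and for general $d$-intervals a constant proportion may have to be missed~\cite{BGS}.

We show that in our setting few edges are missed: each separated pair $\{j,k\}$ accounts for a bounded multiple of $\Phi(S+j+k)$. We then show that, for the same pair, $\cA_j$ and $\cA_k$ together fall short of their inductive bounds by at least that amount. Put
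\[\gamma(S)=8\max\{d(S)-2,0\}.\]

\begin{proposition}\label{prop-pierce}
Let $S\ne[r-1]$, and let $\UU$ be $S$-reduced. Suppose that, for all separated $j,k$, every $(S+j+k)$-partite submatching of $\UU$ has at most $\Phi(S+j+k)$ edges. Then there are disjoint $(S+j)$-partite submatchings $\cA_j\su\UU$, for $j\notin S$, such that
\[|\UU|\le\sum_{j\notin S}|\cA_j|+\gamma(S)\sum_{\{j,k\}\text{ separated}}\Phi(S+j+k).\]
\end{proposition}

\begin{proof}
Let $d=d(S)$. We find one point $p_X$ for each long part $X$, not a vertex, such that all but the permitted number of edges $e$ have $p_X\in X(e)$ for some $X$. For each such edge, we choose $X$ and $j\in\Gamma(X)$ with $p_X\in I_j(e)$, and put $e$ into $\cA_j$.

If $d=1$, the spans in the long part intersect pairwise, so they have a common point. If $d\ge2$, Lemma~\ref{lem-kaiser} gives $d-1$ points for each long part, and we assign each edge to a point that lies in its span in that part. Since all vertices are distinct, we can move the points slightly so that they are not vertices. It remains to merge the points belonging to each part.

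Let $x<x'$ be two points belonging to $X$, and put
\[D_X=\sum_{j\in\Gamma(X)}\ \sum_{k\notin S\cup X}\Phi(S+j+k).\]
Apply Lemma~\ref{lem-helly} with $N=2D_X$ to the spans $X(e)$ of the edges assigned to $x$ or $x'$. Suppose that the first alternative holds, with sets $\cL$ and $\cR$ of edges on the left and on the right. The spans from $\cL$ then all contain $x$, and those from $\cR$ all contain $x'$.

For $e\in\cL$ and $f\in\cR$, the spans $Y(e)$ and $Y(f)$ meet in some long part $Y\ne X$. So the left endpoint of one of them lies in a gap of the other edge. Fix $e$, and fix $j\in\Gamma(X)$ and $k\in\Gamma(Y)$. The edges $f$ with $x'\in I_j(f)$ and $\min Y(e)\in I_k(f)$ form an $(S+j+k)$-partite matching. Hence at most $D_X$ edges $f\in\cR$ have $\min Y(e)\in Y(f)$ for some $Y\neq X$. The same holds with $\cL$ and $\cR$ exchanged. Thus $|\cL||\cR|\le(|\cL|+|\cR|)D_X$, which contradicts $|\cL|,|\cR|>2D_X$.

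So after discarding at most $4D_X$ edges, we can replace $x$ and $x'$ by a single point. Doing this $d-2$ times in every long part discards at most $4(d-2)\sum_XD_X$ edges. Each separated pair occurs twice in $\sum_XD_X$, which gives the stated bound.
\end{proof}

The next proposition is the source of the saving. The obvious bound in its conclusion would be $2t\Phi(T)$, and it shows that about half of this is lost.

\begin{proposition}\label{prop-conflict}
Let $\UU$ be $S$-reduced, let $j,k$ be separated, and suppose that $T=S+j+k\ne[r-1]$. Assume that, for all $T'\supseteq T$, every $T'$-partite submatching of $\UU$ has at most $\Phi(T')$ edges. Let $\cA,\cB\su\UU$ be disjoint, and suppose that
\begin{itemize}
\item $\cA$ is $(S+j)$-partite and its edges are $j$-inner in $\UU$;
\item $\cB$ is $(S+k)$-partite and its edges are $k$-inner in $\UU$;
\item each of $\cA$ and $\cB$ is a union of $t\ge1$ matchings that are $T$-partite.
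\end{itemize}
Then $|\cA|+|\cB|\le(t+5)\Phi(T)+64t(t+1)\Psi(T)$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi(T)$, $\Psi=\Psi(T)$ and $N=16t\Psi$. Let $j\in\Gamma(X)$ and $k\in\Gamma(Y)$. To an edge $e$ we associate the rectangle $J(e)\times K(e)$, where $J(e)=I_j(e)$ and $K(e)=I_k(e)$. No point of the plane lies in more than $\Phi$ rectangles. Choose points $p$ and $q$, not vertices, with $p\in J(a)$ for all $a\in\cA$ and $q\in K(b)$ for all $b\in\cB$.

\smallskip
\emph{Step 1: good pairs.} Call $(a,b)\in\cA\times\cB$ \emph{good} if $W(a)\cap W'(b)=\emptyset$ for all parts $W,W'$ of $T$, and \emph{bad} otherwise. For a good pair, the spans of $a$ and $b$ are disjoint in every part of $S$ other than $X$ and $Y$. The spans $X(a)$ and $X(b)$ meet only if $J(a)$ and $J(b)$ meet, and $J(b)\su J(a)$ implies $X(b)\su J(a)$. The analogous statements hold for $Y$ and $K$. Since $\UU$ is $S$-reduced, $a$ is $j$-inner and $b$ is $k$-inner, every good pair has the following properties.
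\begin{itemize}
\item[(G1)] $J(a)$ meets $J(b)$, or $K(a)$ meets $K(b)$.
\item[(G2)] If $J(b)\su J(a)$, then $K(a)$ meets $K(b)$.
\item[(G3)] If $K(a)\su K(b)$, then $J(a)$ meets $J(b)$.
\end{itemize}

In a bad pair, one of the edges has its first vertex in some part of $T$ lying in the $l$-th gap of the other edge, for some $l\notin T$. Charge the pair to the former edge. Fix $a\in\cA$ and $l\notin T$. The part of $S$ containing $l$ is a union of at most two parts of $T$, so only two of these first vertices of $a$ can lie in a gap $I_l(b)$. Each does so for at most $t\Phi(T+l)$ edges $b\in\cB$. Summing over $l$, at most $2t\Psi$ pairs are charged to $a$, and likewise to any edge of $\cB$. Consequently:
\begin{equation}\label{eq-bad}
\begin{gathered}
\text{if $\cA'\su\cA$ and $\cB'\su\cB$ have more than $N$ edges each,}\\
\text{then less than a quarter of the pairs in $\cA'\times\cB'$ are bad.}
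\end{gathered}
\end{equation}

\emph{Step 2: trimming.} Discard the at most $\Phi$ edges whose rectangles contain $(p,q)$. For each remaining $a\in\cA$, the interval $K(a)$ lies above or below $q$. For each remaining $b\in\cB$, the interval $J(b)$ lies to the left or to the right of $p$.

Consider the edges $a\in\cA$ with $K(a)$ above $q$. If there are at most $N$, discard them all. Otherwise, let $\cA^+$ consist of the $N+1$ for which the lower endpoint of $K(a)$ is highest, and let $y$ be the lowest of these endpoints. Keep only the edges with $K(a)\su(q,y)$. Of the discarded edges, $N$ have lower endpoint above $y$, and the others have rectangles containing a common point slightly above $(p,y)$. So at most $N+\Phi$ edges are discarded.

Do the same for the edges of $\cA$ below $q$, and for the edges of $\cB$ on each side of $p$. Write $\cB^+$ for the set that plays the role of $\cA^+$ to the right of $p$. In total, we have discarded at most $5\Phi+4N$ edges.

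\smallskip
\emph{Step 3: the remaining edges.} Let $\alpha$ be what remains of one of the $t$ matchings making up $\cA$, and let $\beta$ be what remains of one of those making up $\cB$. We claim that
\begin{equation}\label{eq-pair}
|\alpha|+|\beta|\le\Phi+4N.
\end{equation}
Suppose not, so that $\alpha$ and $\beta$ are both non-empty. The rectangles of $\alpha$ have a common point, and so do those of $\beta$. By symmetry, we may therefore assume that $K(a)$ is above $q$ for all $a\in\alpha$, and that $J(b)$ is to the right of $p$ for all $b\in\beta$. In particular, $\cA^+$ and $\cB^+$ are defined.

Apply Lemma~\ref{lem-helly} to the intervals $J(e)$ with $e\in\alpha\cup\beta$, and separately to the intervals $K(e)$. If the second alternative held both times, then more than $\Phi$ rectangles would share a point. So by symmetry, the first alternative holds for $J$. The intervals on one side must all come from $\alpha$, and those on the other side from $\beta$. We obtain $\alpha'\su\alpha$ and $\beta'\su\beta$, each of size more than $N$, with $J(a)\cap J(b)=\emptyset$ for all $a\in\alpha'$ and $b\in\beta'$.

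Choose $a\in\alpha'$, $b\in\beta'$, $a^+\in\cA^+$ and $b^+\in\cB^+$ independently and uniformly at random. By~\eqref{eq-bad}, for some choice all four pairs in $\{a,a^+\}\times\{b,b^+\}$ are good. We have
\[p<J(b)<J(b^+),\qquad q<K(a)<K(a^+).\]
Since $J(a)$ contains $p$ and misses $J(b)$, it misses $J(b^+)$. By (G3), $K(a)\not\su K(b^+)$, and as $q\in K(b^+)$, it follows that $K(b^+)$ misses $K(a^+)$. By (G1), $J(a^+)$ meets $J(b^+)$, and hence $J(b)\su J(a^+)$. By (G2), $K(b)$ meets $K(a^+)$, and hence $K(a)\su K(b)$. Now (G3) says that $J(a)$ meets $J(b)$. This contradiction proves~\eqref{eq-pair}.

Pairing the $t$ matchings in $\cA$ with those in $\cB$, we conclude that
\[|\cA|+|\cB|\le5\Phi+4N+t(\Phi+4N)=(t+5)\Phi+64t(t+1)\Psi.\qedhere\]
\end{proof}

To use this saving, the induction has to record how the edges are distributed among the gaps. For $S\ne[r-1]$, consider the following statement.
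\begin{itemize}
\item[$(*_S)$] Every admissible $S$-reduced matching $\UU$ has disjoint $(S+j)$-partite submatchings $\cA_j$, for $j\notin S$, such that
\[|\UU|\le\sum_{j\notin S}\min\big\{\Phi(S+j),\ |\cA_j|+\gamma(S)\Psi(S+j)\big\}.\]
\end{itemize}
This implies that admissible $S$-reduced matchings have at most $\Psi(S)$ edges. By Lemma~\ref{lem-classes}(a), admissible $S$-partite matchings then have at most $\Phi(S)$ edges. These two conclusions also hold for $S=[r-1]$, where an $S$-reduced matching has at most one edge.

\begin{lemma}\label{lem-deficit}
Let $|S|\le r-4$ and $d=d(S)\ge2$, and assume $(*_T)$ whenever $S\subsetneq T\subsetneq[r-1]$. Let $t$ be a positive integer with $t\le c_j(S)$ for all $j\notin S$. Let $\UU$ be admissible and $S$-reduced, and let $\cA_j\su\UU$, for $j\notin S$, be disjoint $(S+j)$-partite submatchings. Then there are numbers $\delta_{jk}\ge0$, for distinct $j,k\notin S$, such that
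\begin{equation}\label{eq-def1}
|\cA_j|+\sum_{k\notin S+j}\delta_{jk}\le\Phi(S+j)\qquad\text{for all }j\notin S,
\end{equation}
and such that for all separated $j,k$,
\begin{equation}\label{eq-def2}
\delta_{jk}+\delta_{kj}\ge(t-5)\Phi(S+j+k)-t(64t+16d+48)\Psi(S+j+k).
\end{equation}
\end{lemma}

\begin{proof}
Partition $\cA_j$ as in Lemma~\ref{lem-classes}(b), and select $t$ classes containing only $j$-inner edges. Note that $d(S+j)\le d+1$, so $\gamma(S+j)\le8(d-1)$. For each selected class $\alpha$, the statement $(*_{S+j})$ gives $(S+j+k)$-partite submatchings $\alpha_k\su\alpha$ with
\[|\alpha|\le\sum_{k\notin S+j}\varphi_k(\alpha),\qquad \varphi_k(\alpha)=\min\big\{\Phi(S+j+k),\ |\alpha_k|+8(d-1)\Psi(S+j+k)\big\}.\]
Define $\delta_{jk}=\sum_\alpha\big(\Phi(S+j+k)-\varphi_k(\alpha)\big)$, where the sum is over the selected classes of $\cA_j$. Each of the other classes has at most $\Psi(S+j)=\sum_k\Phi(S+j+k)$ edges, and there are $w(S+j)$ classes in all. This gives~\eqref{eq-def1}.

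Let $\cA_{jk}$ be the union of the sets $\alpha_k$ over the selected classes $\alpha$ of $\cA_j$. Then
\[\delta_{jk}\ge t\Phi(S+j+k)-8t(d-1)\Psi(S+j+k)-|\cA_{jk}|.\]
For separated $j,k$, add this to the same inequality for $\delta_{kj}$, and bound $|\cA_{jk}|+|\cA_{kj}|$ by Proposition~\ref{prop-conflict}. This gives~\eqref{eq-def2}.
\end{proof}

We can now carry out the induction. Since every matching is $\emptyset$-partite and $\Phi(\emptyset)=M$, the following statement implies Theorem~\ref{thm-upper}.

\begin{theorem}\label{thm-induction}
Suppose that $m_P\ge2$ for all collectable $P$, or that $r\le5$. Then $(*_S)$ holds for every $S\subsetneq[r-1]$.
\end{theorem}

\begin{proof}
We use downward induction on $|S|$. Let $\UU$ be admissible and $S$-reduced, let $d=d(S)$, and take the submatchings $\cA_j$ from Proposition~\ref{prop-pierce}. If $d\le2$, which is always the case for $r\le5$, then they partition $\UU$. As $|\cA_j|\le\Phi(S+j)$, we are done.

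Now let $d\ge3$, so that $d-1\le|S|\le r-4$ and all $m_P\ge2$. Put $t=8(d-1)\ge16$. We have
\[c_j(S)\ge2^{2^{|S|}}\ge2^{2^{d-1}}\ge t,\qquad w(S+j+k)\ge2^{2^{|S|+2}}\ge t^4\ge 256t^2.\]
So Lemma~\ref{lem-deficit} applies. Moreover $t(64t+16d+48)=t(66t+64)\le70t^2\le w(S+j+k)$. Therefore, for all separated $j,k$,
\[\delta_{jk}+\delta_{kj}\ge(t-6)\Phi(S+j+k)\ge\gamma(S)\Phi(S+j+k).\]
Choose numbers $0\le x_{jk}\le\delta_{jk}$ such that $x_{jk}+x_{kj}=\gamma(S)\Phi(S+j+k)$ for separated $j,k$, and $x_{jk}=0$ otherwise. By Proposition~\ref{prop-pierce},
\[|\UU|\le\sum_{j\notin S}\Big(|\cA_j|+\sum_{k\notin S+j}x_{jk}\Big).\]
The $j$-th summand is at most $\Phi(S+j)$ by~\eqref{eq-def1}. It is also at most $|\cA_j|+\gamma(S)\Psi(S+j)$, since $x_{jk}\le\gamma(S)\Phi(S+j+k)$. This proves $(*_S)$.
\end{proof}

\section{Lower bound construction}\label{sect-lower}

In this section the $m_P$ are arbitrary positive integers. Let $u(S)$ be the maximum size of an admissible $S$-reduced matching. It is finite by Theorem~\ref{thm-upper}, applied with larger parameters if necessary, and $u([r-1])=1$.

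The \emph{vertices in} a part $X$ are the vertices $e_i$ with $i\in X$. To specify an $S$-partite matching, it suffices to order the vertices in each part of $S$ separately. We use two operations.

\smallskip
\emph{Multiplying.} Let $\cG$ be $S$-partite and $P\in\PP(S)$. Take $m_P$ copies of $\cG$. In each part, place the copies one after another, in increasing order if the corresponding block of $P$ starts with $\rA$, and in decreasing order otherwise. Edges from different copies form $P$. So if $\cG$ is admissible and no two of its edges form $P$, the result is admissible. This is a version of the blow-up in~\cite{DGR22,AJKS,SZ}. Multiplying by each $P\in\PP(S)$ in turn, and using Lemma~\ref{lem-classes}(a), we see that
\begin{equation}\label{eq-product}
\text{the maximum size of an admissible $S$-partite matching is }w(S)u(S).
\end{equation}

\emph{Staggering.} Let $X$ be a long part of $S$, and let $\cF_j$ be an $(S+j)$-partite matching for each $j\in\Gamma(X)$. We order their union, keeping the order within each $\cF_j$. In the part $X$, first list the vertices of $\cF_j$ in $X_j^-$, taking the indices $j$ in decreasing order. Then list the vertices of $\cF_j$ in $X_j^+$, again with $j$ decreasing. The position between the two lists is the \emph{centre}. In the other parts, merge the matchings in any way.

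Edges from different matchings $\cF_j$ then form a non-collectable pattern. Indeed, up to exchanging the letters, their subword in $X$ begins with $\rA^a\rB^b\rA$ for some $a>b\ge1$. The word preceding it has equally many letters of each kind, so in a collectable pattern a new block would begin here. But no block begins in this way.

\smallskip
For example, let $r=3$ and $m_P=m\geq 2$ for all $P$. Stagger a $\{1\}$-partite and a $\{2\}$-partite admissible matching, each with $m^6$ edges. All pairs between them form $\mathrm{AABABB}$, and multiplying by $\mathrm{AAABBB}$ gives $2m^7$ edges.

Staggering combines gaps in the same part. To combine gaps in different parts, we remove the innermost piece of one matching and put another matching in its place. Call an admissible $S$-reduced matching a \emph{core} if, for each $j\notin S$, no two of its edges form a pattern in $\PP(S+j)$ that is nested at $j$.

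\begin{lemma}\label{lem-wrap}
If $S\ne[r-1]$ and $\cK$ is a core, possibly empty, then
\[u(S)\ge|\cK|+\sum_{j\notin S}\big(w(S+j)-c_j(S)\big)u(S+j).\]
\end{lemma}

\begin{proof}
For $j\in\Gamma(X)$, take an admissible $(S+j)$-reduced matching of size $u(S+j)$. Multiply it by all patterns in $\PP(S+j)$ that are not nested at $j$, and call the result $\cG_j'$. Then multiply $\cG_j'$ by all those that are nested at $j$. The resulting matching $\cF_j$ is admissible and consists of $w(S+j)/c_j(S)$ copies of $\cG_j'$. Edges from different copies form a pattern in $\PP(S+j)$ nested at $j$.

One of these copies, say $\cC_j$, is innermost: it comes last in $X_j^-$ and first in $X_j^+$. So its vertices are consecutive in every part of $S$. Delete $\cC_j$, and mark the position it occupied in each part of $S$. The remaining matching $\cF_j^\circ$ has $(w(S+j)-c_j(S))u(S+j)$ edges.

Starting from $\cK$, we treat the long parts $X$ one at a time. We maintain an admissible $S$-reduced matching $\UU$ such that, for each $j$ in an untreated part, no two edges form a pattern in $\PP(S+j)$ nested at $j$. To treat $X$, stagger the matchings $\cF_j^\circ$ with $j\in\Gamma(X)$. In $X$ their marked positions are all at the centre, and in the other parts we merge them so that their marked positions coincide. In every part, insert all the vertices of $\UU$ at the marked position.

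An edge of $\cF_j^\circ$ now forms the same pattern with every edge of $\UU$ as it did with every edge of $\cC_j$. Thus each new pair of edges either forms a non-collectable pattern or is $(S+j)$-partite for some $j\in\Gamma(X)$. In particular, it forms no pattern in $\PP(S)$, and none in $\PP(S+k)$ for $k\notin X$.

It remains to check admissibility. A clique of a collectable pattern $P$ meets at most one $\cF_j^\circ$. If it lies within $\cF_j^\circ$ or within $\UU$, then its size is at most $m_P$. If it meets both, then $P\in\PP(S+j)$ is nested at $j$, so the clique has only one edge in $\UU$. Replacing this edge by an edge of $\cC_j$ gives a $P$-clique of the same size in $\cF_j$, so again the size is at most $m_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $X$ be any long part of $S$. Staggering the matchings $\cG_j'$ from the last proof, for $j\in\Gamma(X)$, gives a core with $\sum_{j\in\Gamma(X)}c_j(S)u(S+j)$ edges. Hence
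\begin{equation}\label{eq-rec}
u(S)\ge\sum_{j\notin S}w(S+j)u(S+j)-\sum_{j\notin S\cup X}c_j(S)u(S+j).
\end{equation}
If $d(S)=1$, the second sum is empty. For $r\le3$ this holds for every $S\ne[r-1]$, so $u(S)\ge\Psi(S)$ by induction, and~\eqref{eq-product} gives a matching with $M$ edges.

In general we may assume $\mu\ge2$. We have $c_j(S)\le\mu^{-2^{|S|}}w(S+j)$. When $|S|=1$, we can choose $X$ to account for at least half of the first sum in~\eqref{eq-rec}. Put $\kappa_0=1$, $\kappa_1=1-\mu^{-2}/2$, and $\kappa_i=1-\mu^{-2^i}$ for $i\ge2$. Then $u(S)\ge\kappa_{|S|}\sum_{j\notin S}w(S+j)u(S+j)$, and by induction
\begin{equation}\label{eq-kappa}
u(S)\ge\Psi(S)\prod_{i\ge|S|}\kappa_i.
\end{equation}
Finally, $\prod_{i\ge0}\kappa_i\ge1-\frac12\mu^{-2}-\mu^{-4}/(1-\mu^{-4})\ge1-\mu^{-2}$. The theorem follows from~\eqref{eq-product} with $S=\emptyset$.
\end{proof}

\section{Exact values and the second-order term}\label{sect-exact}

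We now prove Theorem~\ref{thm-exact}; the case $r=3$ was settled in the introduction. Let $r\geq 4$, and let $m_P=m\ge2$ for all $P$. In an $\emptyset$-reduced matching, all spans have a common point, so the matching is a union of $\{i\}$-partite matchings with $i\in[r-1]$. Together with~\eqref{eq-product} and~\eqref{eq-rec}, this shows that
\begin{equation}\label{eq-top}
f_r(m)=m\cdot u(\emptyset)=m^3\sum_{i=1}^{r-1}u(\{i\}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-exact} for $r=4$]
By~\eqref{eq-rec} and Theorem~\ref{thm-induction}, we have $u(T)=m^8$ for $|T|=2$, and
\[u(\{1\})=u(\{3\})=2m^{12},\qquad u(\{2\})\ge2m^{12}-m^{10}.\]
In view of~\eqref{eq-top}, it suffices to show that the last inequality is an equality.

Let $\UU$ be admissible and $\{2\}$-reduced, and write $J(e)=I_1(e)$ and $K(e)=I_3(e)$. By Lemma~\ref{lem-kaiser}, there are points $p,q$ such that the sets $\cA=\{e:p\in J(e)\}$ and $\cB=\{e:q\in K(e)\}$ cover $\UU$. Delete the edges of $\cA$ that are not $1$-inner and the edges of $\cB$ that are not $3$-inner. By Lemma~\ref{lem-classes}(b), this removes at most $2(m^4-m^2)m^8$ edges.

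For remaining edges $e,f$, the inclusion $J(f)\su J(e)$ implies that $K(e)$ meets $K(f)$. Indeed, either $e\in\cA$, so that $e$ is $1$-inner, or both edges lie in $\UU\sm\cA\su\cB$. The same holds with $J$ and $K$ exchanged.

Write $e\prec_+f$ if the rectangles $J(e)\times K(e)$ and $J(f)\times K(f)$ are disjoint and $e_i<f_i$ for all $i\in[4]$. Define $\prec_-$ in the same way, but with $e_i>f_i$ for $i\in\{3,4\}$. These are partial orders. By the previous paragraph, any two remaining edges with disjoint rectangles are comparable in one of them.

Consider a chain in either order. Its first and last edges meet in $J$ or in $K$, say in $J$. Then the intervals $J(e)$ along the chain cross pairwise, so the intervals $K(e)$ are pairwise disjoint and occur in monotone order. Hence the chain is a clique, and has size at most $m$.

Labelling each edge by its heights in the two orders therefore splits the remaining edges into $m^2$ classes of pairwise intersecting rectangles. Each class is $\{1,2,3\}$-partite, and so has at most $m^8$ edges. Thus $|\UU|\le2(m^4-m^2)m^8+m^{10}=2m^{12}-m^{10}$.
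\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact} for $r\ge5$]
Implied constants may depend on $r$. Let $\phi$ be the common value of $\Phi(T)$ for $|T|=3$. We claim that for every $i\in[r-1]$,
\begin{equation}\label{eq-second}
u(\{i\})=\big((r-2)(r-3)m^4-(i-1)(r-1-i)m^2+O(m)\big)\phi.
\end{equation}
This suffices, by~\eqref{eq-top} and the identities
\[\sum_{i=1}^{r-1}(i-1)(r-1-i)=\binom{r-1}{3},\qquad (r-1)!\,m^{2^r-1}=6\binom{r-1}{3}m^7\phi.\]

Let $S=\{i\}$, so that $\Psi(S)=(r-2)(r-3)m^4\phi$. By~\eqref{eq-kappa} and Theorem~\ref{thm-induction}, we have $u(T)=(1-O(m^{-4}))\Psi(T)$ for $|T|\ge2$. For $i\in\{1,r-1\}$, the claim thus follows from~\eqref{eq-rec} and Theorem~\ref{thm-induction}. Otherwise $S$ has two long parts $X$ and $Y$. Put $x=|\Gamma(X)|=i-1$ and $y=|\Gamma(Y)|=r-1-i$, so there are $xy$ separated pairs.

For the upper bound, let $\UU$ be admissible and $S$-reduced. Proposition~\ref{prop-pierce} partitions it into $(S+j)$-partite matchings $\cA_j$. Apply Lemma~\ref{lem-deficit} with $t=m^2$. As $\Psi(S+j+k)=m^{-8}\phi$, each separated pair has $\delta_{jk}+\delta_{kj}\ge(m^2-O(1))\phi$. Summing~\eqref{eq-def1} over $j$ gives $|\UU|\le\Psi(S)-xy(m^2-O(1))\phi$, as required.

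For the lower bound, we build a larger core than before. For $j\in\Gamma(X)$, apply~\eqref{eq-kappa} with all parameters equal to $m-1$. This gives an $(S+j)$-reduced matching $\cG_j$ with
\[|\cG_j|\ge(1-O(1/m))(r-3)\phi\]
in which all cliques of collectable patterns have size at most $m-1$.

For $k\in\Gamma(Y)$, lower the parameters of the patterns in $\bigcup_{j\in\Gamma(X)}\PP(S+j+k)$ to $1$. This does not change $u(S+k+l)$ for $l\in\Gamma(Y)\sm\{k\}$. So Lemma~\ref{lem-wrap}, applied to $S+k$ with the empty core, gives an admissible $(S+k)$-reduced matching $\cG_k$ with
\[|\cG_k|\ge(1-O(m^{-4}))(y-1)\phi\]
in which no two edges form a pattern in $\PP(S+j+k)$ for any $j\in\Gamma(X)$.

Now restore all parameters to $m$. For each $l\notin S$, multiply $\cG_l$ by the two patterns in $\PP(S+l)$ that are not nested at $l$, obtaining $\cG_l'$. Stagger the $\cG_j'$ with $j\in\Gamma(X)$ to get $\cK_X$, and the $\cG_k'$ with $k\in\Gamma(Y)$ to get $\cK_Y$. Form $\cK=\cK_X\cup\cK_Y$ as follows. In the part $X$, insert all vertices of $\cK_Y$ at the centre of $\cK_X$. In the part $Y$, insert all vertices of $\cK_X$ at the centre of $\cK_Y$.

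An edge of $\cG_j'$ and an edge of $\cG_k'$, with $j\in\Gamma(X)$ and $k\in\Gamma(Y)$, then form a pattern in $\PP(S+j+k)$. So a clique of a collectable pattern that meets both $\cK_X$ and $\cK_Y$ has at most $m-1$ edges in a single $\cG_j'$, one edge in a single $\cG_k'$, and no others. Every other clique of a collectable pattern lies in a single $\cG_l'$. Hence $\cK$ is admissible. It contains no pattern from $\PP(S)$, and no pattern from $\PP(S+l)$ that is nested at $l$, so it is a core. Since $x+y=r-2$,
\[|\cK|\ge(m^2-O(m))\big(x(r-3)+y(y-1)\big)\phi=(m^2-O(m))\big((r-2)(r-3)-xy\big)\phi.\]
Lemma~\ref{lem-wrap} adds a further $(m^4-m^2-O(1))(r-2)(r-3)\phi$ edges, which proves~\eqref{eq-second}.
\end{proof}

\end{document}
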